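\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[scale=0.8]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ntn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cred}{\mathrm{C}^*_{\mathrm{red}}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Mat}{\mathrm{M}}

\begin{document}

\title{A non-nuclear $\mathcal Z$-absorbing C*-algebra with property (SI)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $\Cred(\mathbf F_d)\otimes\mathcal Z$ has property (SI) for $2\leq d\leq\infty$, and that $\Cred(\mathbf F_d)$ has it too. This answers a question of Schafhauser, Tikuisis and White. In particular, the central sequence algebra of a non-nuclear simple $\mathcal Z$-absorbing C*-algebra can have a unique trace and strict comparison.
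\end{abstract}

\maketitle

\section{Introduction}

Recall (\cite{MS}, and Definition 2.6 of \cite{KR}) that a unital simple separable C*-algebra $A$ with tracial states has \emph{property (SI)} if the following holds in its central sequence algebra $F(A)=A_\omega\cap A'$. Whenever $e,f\in F(A)$ are positive contractions such that
\begin{enumerate}
\item $e$ is \emph{small}: $\tau(e)=0$ for every limit trace $\tau$, and
\item $f$ is \emph{large}: there is $\gamma>0$ with $\tau(f^m)\geq\gamma$ for every limit trace $\tau$ and every $m\geq 1$,
\end{enumerate}
there is $s\in F(A)$ with $s^*s=e$ and $fs=s$.

Property (SI) turns tracial information about central sequences into information in norm. Matui and Sato derived it from nuclearity and strict comparison, and used it to prove absorption of the Jiang--Su algebra $\mathcal Z$ (\cite{MS}). Relative versions hold in non-nuclear algebras when the domain, or the map, is nuclear (\cite{KR}, \cite{Szabo}); see \cite{Nawata} for a recent application to algebras built from free groups.

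These arguments do not reach the central sequence algebra of a non-nuclear algebra, and Kirchberg and R{\o}rdam call property (SI) ``mysterious'' in that case (Section 2 of \cite{KR}). Kirchberg proved that simplicity of $F(A)$ forces $A$ to be nuclear (\cite{Kir}). Schafhauser, Tikuisis and White ask in \cite{STW} what restrictions follow from comparison properties of $F(A)$, and in particular whether there is a non-nuclear unital simple stably finite $\mathcal Z$-absorbing C*-algebra with property (SI).

In this note we answer the last question affirmatively: $\Cred(\mathbf F_d)\otimes\mathcal Z$ is an example (Theorem \ref{main}). Its central sequence algebra has a unique trace, a unique maximal ideal and strict comparison (Corollary \ref{structure}). The same conclusions hold for $\Cred(\mathbf F_d)$, whose central sequence algebra is known to have a character and to have type III factors as subquotients (\cite{KR}, \cite{AK}).

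The main tool is a uniform version of the theorem of Akemann and Ostrand (\cite{AO}). We prove that the compression of $\Cred(\mathbf F_2)$ by a projection of small trace in the free group factor is almost a nuclear map, and that the same is true with matrix coefficients (Proposition \ref{extension} and Corollary \ref{nuclear}). In the von Neumann algebraic forms of the Akemann--Ostrand property in \cite{Ozawa} and \cite{DP}, the elements acting on the right are fixed. For central sequences we need an estimate which depends neither on these elements nor on the size of the matrices. Once it is available, the excision method of Matui and Sato can be applied.

We do not obtain a characterization of property (SI) among all simple $\mathcal Z$-absorbing C*-algebras. The Appendix gives two obstructions, which show that it can fail even for $\Cred(G)\otimes\mathcal Z$ with $G$ a free product.

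\section{The main theorem and its proof}

Fix a free ultrafilter $\omega$ on $\mathbb N$. Limit traces are the traces $(a_n)\mapsto\lim_\omega\tau_n(a_n)$ on $A_\omega$, where the $\tau_n$ are tracial states of $A$. Let $J_A$ be the ideal of all $x\in A_\omega$ such that $x^*x$ vanishes under every limit trace. It is a \emph{$\sigma$-ideal} (Section 4 of \cite{KR}): for each separable C*-subalgebra $C\subseteq A_\omega$, there is a positive contraction $h\in J_A\cap C'$ with $hc=c$ for all $c\in C\cap J_A$. We also use Kirchberg's \emph{$\eps$-test} (Lemma 3.1 of \cite{KR}): countably many conditions on a bounded sequence can be met exactly along $\omega$ if any finitely many of them can be met approximately.

We write cp and ucp for completely positive and unital completely positive. The canonical trace of a group von Neumann algebra is denoted by $\tau$, and group elements are identified with the corresponding unitaries.

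\subsection{The algebras}\label{algebras}

Let $G=\mathbf F_d$ with $2\leq d\leq\infty$. Let $D$ be either $\mathbb C$ or a unital simple separable nuclear $\mathcal Z$-absorbing C*-algebra with a tracial state. Put
$$A=\Cred(G)\otimes D,\qquad E=\tau\otimes\id: A\to D.$$
Since $\Cred(G)$ is simple with a unique trace (\cite{Powers}), $A$ is simple, and its tracial states are the compositions of $E$ with those of $D$. The algebra $A$ is stably finite and exact. It is not nuclear, as it has a conditional expectation onto $\Cred(G)$.

Moreover, $A$ has strict comparison of positive elements by traces. For $D=\mathbb C$ this is proved in \cite{AGKP} (the case $d=\infty$ follows by taking an inductive limit). Otherwise it follows from Corollary 4.6 of \cite{Rordam}.

\begin{thm}\label{main}
There is a non-nuclear unital simple separable stably finite $\mathcal Z$-absorbing C*-algebra with property (SI).

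More precisely, each of the algebras $A=\Cred(\mathbf F_d)\otimes D$ described above has property (SI).
\end{thm}

\begin{cor}\label{structure}
Suppose in addition that $D$ has a unique tracial state. Then $F(A)$ has a unique tracial state $\tau$, and $F(A)\cap J_A$ is its only maximal ideal. If $a,b$ are positive matrices over $F(A)$ with $d_\tau(a)<d_\tau(b)$, then $a\precsim b$.
\end{cor}

\begin{example}
The choice $D=\mathcal Z$ gives the first assertion of Theorem \ref{main}. For $D=\mathbb C$, the trace of $F(\Cred(\mathbf F_d))$ is a character (Lemma \ref{gap}). This character is therefore the only tracial state, and $\mathbb C$ is the only simple quotient. Since an algebra with a character cannot contain $\mathcal Z$ unitally, this example also shows that property (SI) does not imply $\mathcal Z$-absorption.
\end{example}

\subsection{Thin projections in the free group factor}

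\begin{ntn}
Let $\Gamma=\mathbf F_2$. Its elements are reduced words in four letters, and $S_n$ and $B_n$ are the sets of words of length $n$ and of length at most $n$. Thus $|B_n|\leq 2\cdot 3^n$.

Let $\mathcal M$ be the set of finite rectangular matrices over the von Neumann algebra $L\Gamma$, and let $\mathcal L$ be the set of those over $L^4(L\Gamma,\tau)$. We pad matrices with zeros when their sizes have to match. Let $\Tr$ be $\tau$ tensored with the unnormalized matrix trace, and put $\norm{x}_p=\Tr(|x|^p)^{1/p}$. \emph{No constant in this subsection depends on the size of the matrices.}

Each $x\in\mathcal L$ has an expansion $\sum_g g\otimes x(g)$ with scalar matrices $x(g)$. Put $E(x)=x(1)$, so that $E(xx^*)=\sum_g x(g)x(g)^*$. For a word $t$, let $P_tx$ be the part of the expansion supported on the words which begin with $t$; in particular $P_1=\id$. For a letter $\alpha$, put $Q_\alpha=\id-P_\alpha$.
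\end{ntn}

Removing the longest common suffix of two words $g\neq k$, one sees that
\begin{equation}\label{letters}
\text{$g$ and $gk^{-1}$ begin with the same letter, or $k$ and $kg^{-1}$ do.}
\end{equation}
The first lemma is a special case of a theorem of Mei and Ricard (\cite{MR}). We recall their short argument for these exponents.

\begin{lem}\label{hilbert}
For $p=4$ and $p=4/3$, one has $\norm{P_tx}_p\leq 3\norm{x}_p$ and $\norm{Q_\alpha x}_p\leq 4\norm{x}_p$.
\end{lem}
\begin{proof}
If $t=t'\alpha$ is reduced, then $P_tx=t'P_\alpha(t'^{-1}x)$. By duality and density, it is thus enough to treat $P=P_\alpha$, $p=4$, and finitely supported $x$. Let $\chi$ be the indicator function of the words beginning with $\alpha$. By \eqref{letters}, $(\chi(g)-\chi(gk^{-1}))(\chi(k)-\chi(kg^{-1}))=0$ for $g\neq k$. With $y=Px$ and $P'(z)=P(z^*)^*$, this gives
$$yy^*=E(yy^*)+P(xy^*)+P'(yx^*)-PP'(xx^*).$$
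The maps $E$, $P$ and $P'$ are contractions of $L^2$, and $0\leq E(yy^*)\leq E(xx^*)$. Hence $\norm{y}_4^2\leq 2\norm{x}_4^2+2\norm{x}_4\norm{y}_4$, and so $\norm{y}_4\leq(1+\sqrt3)\norm{x}_4$.
\end{proof}

\begin{lem}\label{square}
Let $m\geq1$, and let $U\subseteq S_m$ consist of words which begin with the letter $\beta$ and end with the letter $\alpha^{-1}$. If $x,y\in\mathcal L$ satisfy $Q_\alpha x=x$ and $Q_\beta y=y$, then
$$\sum_{u\in U}\norm{y^*ux}_2^2\leq 2\norm{x}_4^2\norm{y}_4^2+|B_m|^2\norm{E(xx^*)}_2\norm{E(yy^*)}_2.$$
\end{lem}
\begin{proof}
Put $X=xx^*$ and $Y=yy^*$. The left side is
$$\sum_{u\in U}\Tr(YuXu^{-1})\leq\sum_{u\in U}\sum_{\gamma\in\Gamma}\norm{Y(\gamma)}_2\norm{X(u^{-1}\gamma u)}_2.$$
As $X\geq0$, each $X(\gamma)$ has the form $X(1)^{1/2}cX(1)^{1/2}$ with $c$ a contraction. So $\norm{X(\gamma)}_2\leq\norm{E(X)}_2$, and likewise for $Y$. The terms with $\gamma\in B_m$ are therefore bounded in total by the second summand of the statement.

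By \eqref{letters}, $X(\gamma)=0$ if both $\gamma$ and $\gamma^{-1}$ begin with $\alpha$, and $Y(\gamma)=0$ if both begin with $\beta$. Consider a nonzero term with $|\gamma|>m$, and suppose that $\gamma^{-1}$ does not begin with $\beta$. Then $\gamma u$ is reduced, and $\gamma'=u^{-1}\gamma u$ ends with $u$ because $|\gamma|>m$. So $\gamma'^{-1}$ begins with $\alpha$, and hence $\gamma'$ does not. As $u^{-1}$ begins with $\alpha$, it must cancel completely; that is, $\gamma$ begins with $u$.

Among these terms, then, the pair $(u,\gamma)$ is determined by $\gamma$, and it is also determined by $\gamma'$. By the Cauchy--Schwarz inequality their sum is at most $\norm{X}_2\norm{Y}_2=\norm{x}_4^2\norm{y}_4^2$. In the remaining nonzero terms $\gamma$ does not begin with $\beta$, and the same argument applies to $\gamma^{-1}$.
\end{proof}

\begin{defn}\label{thin}
A projection $e\in\mathcal M$ is \emph{$\delta$-thin} if $\norm{E(e)}\leq\delta$. An element of $\mathcal L$ is $\delta$-thin if its left support is. For $x\in\mathcal L$, put
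$$\nu(x)=\norm{E(xx^*)}^{1/6}\norm{x}_{4/3}^{2/3}.$$

A family $\mathfrak F$ of sesquilinear forms on $\mathcal L$ is \emph{$R$-bounded} if $|\Phi(x,y)|\leq R\norm{x}_p\norm{y}_q$ for all $\Phi\in\mathfrak F$ and $(p,q)=(4/3,4),(2,2),(4,4/3)$. In that case, let $K(\mathfrak F)\leq R$ be the infimum of the numbers $K\geq0$ for which there is a constant $C$ with
\begin{equation}\label{defK}
|\Phi(x,y)|\leq K\norm{x}_2\norm{y}_2+C\big(\nu(x)\norm{y}_2+\norm{x}_2\nu(y)\big),\quad \Phi\in\mathfrak F,\ x,y\in\mathcal L.
\end{equation}
\end{defn}

We record two elementary facts. First,
\begin{equation}\label{nu-v}
\nu(v)\leq\delta^{1/6}\norm{v}_2\quad\text{for every $\delta$-thin partial isometry $v$.}
\end{equation}
Second, if $x\in\mathcal L$, $\eta>0$, and $q=1_{(\eta,\infty)}(|x|)$, then the left support of $xq$ is at most $\eta^{-2}xx^*$, and
\begin{equation}\label{cut}
\norm{q}_2\leq\eta^{-1}\norm{x}_2,\qquad \norm{x(1-q)}_2\leq\eta^{1/3}\norm{x}_{4/3}^{2/3}.
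\end{equation}
The next lemma is a standard type of interpolation argument.

\begin{lem}\label{layers}
Let $\mathfrak F$ be $R$-bounded, $R>1$. Suppose that $|\Phi(v,w)|\leq L\norm{v}_2\norm{w}_2$ for all $\Phi\in\mathfrak F$ and all $\delta$-thin partial isometries $v,w$. Then
$$|\Phi(x,y)|\leq(2L\log R+2)\norm{x}_2\norm{y}_2$$
for all $\Phi\in\mathfrak F$ and all $\delta$-thin $x,y$. Moreover, $K(\mathfrak F)\leq 2L\log R+2$.
\end{lem}
\begin{proof}
Assume that $\norm{x}_2=\norm{y}_2=1$. Let $x=v|x|$ be the polar decomposition, and put $v_s=v1_{(s,\infty)}(|x|)$. These are $\delta$-thin partial isometries, and $x=\int_0^\infty v_s\,ds$ in $L^2$. Write $y=\int_0^\infty w_t\,dt$ in the same way. The functions $a(s)=s\norm{v_s}_2$ and $b(t)=t\norm{w_t}_2$ satisfy $\int a^2\,ds/s=\int b^2\,dt/t=1/2$, and
$$|\Phi(x,y)|\leq\iint st\,|\Phi(v_s,w_t)|\,\frac{ds}{s}\frac{dt}{t}.$$
The integrand is at most $L(a(s)^2+b(t)^2)/2$. So the region $R^{-2}\leq t/s\leq R^2$ contributes at most $2L\log R$. The bound for $(p,q)=(4/3,4)$ shows that the integrand is also at most
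$$R(t/s)^{1/2}a(s)^{3/2}b(t)^{1/2}\leq R(t/s)^{1/2}\big(\tfrac34a(s)^2+\tfrac14b(t)^2\big).$$
So the region $t/s<R^{-2}$ contributes at most $1$. By symmetry, so does the region $t/s>R^2$.

Now let $x\neq0$ be arbitrary, and use \eqref{cut} with $\eta^2=\norm{E(xx^*)}/\delta$. Then $xq$ is $\delta$-thin and $\norm{x(1-q)}_2\leq\delta^{-1/6}\nu(x)$. Splitting $y$ likewise, we get \eqref{defK} with $K=2L\log R+2$ and $C=R\delta^{-1/6}$.
\end{proof}

\begin{ntn}
For a finitely supported family $b=(b_g)_{g\in\Gamma}$ in $\mathcal M$, put
$$\Lambda_b(x,y)=\sum_g\Tr(y^*gxb_g),\qquad \norm{b}_{\min}=\Big\Vert\sum_g\lambda(g)\otimes\rho(b_g)\Big\Vert.$$
Here $\lambda$ is the left regular representation and $\rho$ is right multiplication on $L^2$. Equivalently, $\norm{b}_{\min}$ is the norm of the matrix $[b_{st^{-1}}]_{t,s\in\Gamma}$. If $b$ is supported on $S_m$, we also use the norm from Buchholz's version of Haagerup's inequality (\cite{Buchholz}):
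$$\norm{b}_H=\max_{j+l=m}\big\Vert[b_{st^{-1}}]_{t\in S_l,\,s\in S_j}\big\Vert.$$
It dominates $\norm{\sum b_g^*b_g}^{1/2}$ and $\norm{\sum b_gb_g^*}^{1/2}$.

For $n\geq1$, let $\mathfrak A_n$ be the family of the forms $\Lambda_b$ with $b$ supported on some $S_m$, $m\leq n$, and $\norm{b}_H\leq1$. Let $\mathfrak B_n$ be the family of the forms
$$(x,y)\mapsto\Lambda_b(Q_\alpha x,Q_\beta y),$$
where $b$ is as before and every word in its support begins with $\beta$ and ends with $\alpha^{-1}$. By Lemma \ref{hilbert}, both families are $R$-bounded with $R=16|B_n|$. Note that $\log R\leq5n$.
\end{ntn}

The next two lemmas bound each of the two families in terms of the other. The first sorts products by the amount of cancellation, as in \cite{Haagerup} and \cite{Buchholz}.

\begin{lem}\label{AB}
$K(\mathfrak A_n)\leq 4n+1+8n(n+1)K(\mathfrak B_n)$.
\end{lem}
\begin{proof}
Let $b$ be supported on $S_m$, $m\leq n$, with $\norm{b}_H\leq1$. For $x\in\mathcal L$, put $x_t=t^{-1}P_tx$, and let $X_l$ be the row $(x_t)_{t\in S_l}$. Then
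$$E(X_lX_l^*)\leq E(xx^*),\qquad\norm{X_l}_2\leq\norm{x}_2,\qquad\norm{X_l}_{4/3}\leq3|S_l|\norm{x}_{4/3}.$$
In particular $\nu(X_l)\leq 3|B_n|\nu(x)$ for $l\leq n$. Define $y_s$ and $Y_j$ from $y$ in the same way.

Let $g=g_1\cdots g_m$ be reduced, and put $s_j=g_1\cdots g_j$ and $t_l=(g_{m-l+1}\cdots g_m)^{-1}$. With the convention $Q_{g_{m+1}}=\id$, telescoping gives, for each $0\leq i\leq m$,
$$y=\sum_{j=0}^m s_jQ_{g_{j+1}}y_{s_j},\qquad x=t_{i}x_{t_{i}}+\sum_{l<i}t_lQ_{g_{m-l}^{-1}}x_{t_l}.$$
Use $i=m-j$ against the $j$-th summand of $y$. Then
\begin{equation}\label{expand}
y^*gx=\sum_{j=0}^m(Q_{g_{j+1}}y_{s_j})^*x_{t_{m-j}}+\sum_{j+l<m}(Q_{g_{j+1}}y_{s_j})^*\,g_{j+1}\cdots g_{m-l}\,Q_{g_{m-l}^{-1}}x_{t_l}.
\end{equation}
Multiply by $b_g$, take the trace, and sum over $g\in S_m$.

In the first sum of \eqref{expand}, fix $j$ and (if $j<m$) the letter $g_{j+1}=\beta$. The contribution is $\Tr((Q_\beta Y_j)^*X_{m-j}H)$, where $H$ is $[b_{st^{-1}}]_{t\in S_{m-j},s\in S_j}$ with some rows replaced by zero, and $Q_\beta$ is omitted if $j=m$. Its modulus is at most $\norm{x}_2\norm{y}_2$. There are $4m+1$ such contributions.

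In the second sum, fix $j$, $l$, $g_{j+1}=\beta$ and $g_{m-l}=\alpha^{-1}$. The contribution is $\Lambda_{b'}(Q_\alpha X_l,Q_\beta Y_j)$, where
$$b'_u=[b_{sut^{-1}}]_{t\in S_l,\,s\in S_j}$$
if $u\in S_{m-j-l}$ begins with $\beta$ and ends with $\alpha^{-1}$, and $b'_u=0$ otherwise. Apart from zero rows and columns, each matrix in the definition of $\norm{b'}_H$ is a submatrix of one in the definition of $\norm{b}_H$. So this contribution is the value at $(X_l,Y_j)$ of a form in $\mathfrak B_n$. There are at most $8m(m+1)$ such contributions, and the lemma follows from \eqref{defK}.
\end{proof}

\begin{lem}\label{BA}
Let $K>K(\mathfrak A_n)$ and $0<\eta\leq1$. If $\delta>0$ is small enough, then
$$|\Phi(v,w)|\leq(24\eta^{-1}+3\eta^{1/3}K)\norm{v}_2\norm{w}_2$$
for all $\Phi\in\mathfrak B_n$ and all $\delta$-thin partial isometries $v,w$.
\end{lem}
\begin{proof}
Write $\Phi(v,w)=\Lambda_b(x,y)$ with $x=Q_\alpha v$ and $y=Q_\beta w$. By Lemma \ref{hilbert}, $\norm{x}_4^2\leq16\norm{v}_2$ and $\norm{x}_{4/3}^{2/3}\leq3\norm{v}_2$. Since $E(xx^*)\leq E(vv^*)\leq\delta$, we also have
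$$\norm{E(xx^*)}_2\leq\delta^{1/2}\norm{v}_2,\qquad\nu(x)\leq3\delta^{1/6}\norm{v}_2.$$
The same estimates hold for $y$ and $w$. If $|B_n|^2\delta\leq1$, Lemma \ref{square} gives
$$\sum_u\norm{y^*ux}_2^2\leq513\norm{v}_2\norm{w}_2,$$
where $u$ runs over the support of $b$.

Suppose that $\norm{w}_2\leq\norm{v}_2$, and put $q=1_{(\eta,\infty)}(|y|)$. Then $\sum_u\norm{b_uq}_2^2\leq\norm{q}_2^2\leq\eta^{-2}\norm{w}_2^2$. By the Cauchy--Schwarz inequality,
$$|\Lambda_b(x,yq)|=\Big|\sum_u\Tr(y^*ux\,b_uq)\Big|\leq23\eta^{-1}\norm{v}_2^{1/2}\norm{w}_2^{3/2}\leq23\eta^{-1}\norm{v}_2\norm{w}_2.$$
By \eqref{cut}, $\norm{y(1-q)}_2\leq3\eta^{1/3}\norm{w}_2$. Also $\nu(y(1-q))\leq\nu(y)$. Since $\Lambda_b\in\mathfrak A_n$, \eqref{defK} gives
$$|\Lambda_b(x,y(1-q))|\leq(3\eta^{1/3}K+6C\delta^{1/6})\norm{v}_2\norm{w}_2,$$
where $C$ depends only on $n$ and $K$. It remains to require $6C\delta^{1/6}\leq1$. If $\norm{v}_2\leq\norm{w}_2$, cut $x$ instead of $y$, and use $\sum_u\norm{qb_u}_2^2\leq\norm{q}_2^2$.
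\end{proof}

\begin{prop}\label{polynomial}
There is an absolute constant $c$ with the following property. For each $n\geq1$ there is $\delta_n>0$ such that
$$|\Lambda_b(x,y)|\leq cn^{14}\norm{b}_{\min}\norm{x}_2\norm{y}_2$$
whenever $b$ is supported on $B_n$ and $x,y\in\mathcal L$ are $\delta_n$-thin.
\end{prop}
\begin{proof}
Put $K=K(\mathfrak A_n)+1$, which is finite. Lemmas \ref{BA} and \ref{layers} give
$$K(\mathfrak B_n)\leq10n(24\eta^{-1}+3\eta^{1/3}K)+2.$$
By Lemma \ref{AB}, there is thus an absolute constant $c_0\geq1$ such that
$$K\leq c_0n^3(\eta^{-1}+\eta^{1/3}K),\quad0<\eta\leq1.$$
The choice $\eta=(2c_0n^3)^{-3}$ yields $K\leq(2c_0n^3)^4$. By \eqref{defK} and \eqref{nu-v}, the family $\mathfrak A_n$ satisfies the hypothesis of Lemma \ref{layers} with $L=K$ and some $\delta=\delta_n$. So its forms are bounded by $10nK+2$ on $\delta_n$-thin unit vectors.

Finally, split $b$ into its restrictions to $S_0,\dots,S_n$. In the block $[b_{st^{-1}}]_{t\in S_l,s\in S_j}$, one has $|st^{-1}|<j+l$ exactly when $s$ and $t$ end with the same letter. These entries form a block diagonal compression. Removing them, we get $\norm{b|_{S_m}}_H\leq2\norm{b}_{\min}$, and the proposition follows.
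\end{proof}

Taking powers removes the polynomial factor. We state the outcome in terms of ucp maps, using a standard extension argument (Proposition 3.6.5 of \cite{BO}).

\begin{prop}\label{extension}
For any $r\geq1$ and $0<\theta<1$, there is $\delta>0$ with the following property. For every $m$ and every $\delta$-thin projection $e\in N=\Mat_m(L\Gamma)$, there is a ucp map $\Psi:B(\ell^2\Gamma)\to eNe$ such that
$$\Psi(\lambda(g))=\theta\,ege,\quad g\in B_r\setminus\{1\}.$$
\end{prop}
\begin{proof}
Put $\eps=(1-\theta)/\theta$ and $M=|B_r|$. Choose $j$ with $(c(2jr)^{14})^{1/(2j)}M\leq M+\eps$, and let $\delta=\delta_{2jr}$. We claim that if the $b_g\in\mathcal M$ are square matrices and $z=\sum_{g\in B_r}\lambda(g)\otimes\rho(b_g)\geq0$, then
\begin{equation}\label{positive}
\Lambda_b(x,x)\geq-\eps\Tr(x^*xb_1)\quad\text{for all $\delta$-thin $x\in\mathcal L$.}
\end{equation}
Note that $b_1\geq0$. By continuity we may assume that $b_1$ is invertible. Replacing $b_g$ by $b_1^{-1/2}b_gb_1^{-1/2}$ and $x$ by a multiple of $xb_1^{1/2}$, we may assume that $b_1=1$ and $\norm{x}_2=1$. Then $\norm{b_g}\leq1$ for all $g$, so $z'=M-z$ satisfies $0\leq z'\leq M$.

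Let $\pi$ be the $*$-representation of the algebraic tensor product on $L^2$ in which $\lambda(g)\otimes\rho(b)$ acts by $x\mapsto gxb$. By Jensen's inequality and Proposition \ref{polynomial},
$$\langle\pi(z')x,x\rangle^{2j}\leq\langle\pi(z'^{2j})x,x\rangle\leq c(2jr)^{14}M^{2j}\leq(M+\eps)^{2j}.$$
Since $\Lambda_b(x,x)=M-\langle\pi(z')x,x\rangle$, this proves \eqref{positive}.

Now consider the operator system in $B(\ell^2\Gamma)\otimes_{\min}\rho(N)$ formed by the elements $z=\sum_{g\in B_r}\lambda(g)\otimes\rho(b_g)$ with $b_g\in N$. Define a unital map $T$ from it to $B(eL^2(N))$ by
$$T(z)x=xb_1+\theta\sum_{g\neq1}egxb_g.$$
Then $\langle T(z)x,x\rangle=\theta\Lambda_b(x,x)+(1-\theta)\Tr(x^*xb_1)$, so $T$ is positive by \eqref{positive}. The $k$-th amplification of $T$ is given by the same formula, with $b_g\in\Mat_k(N)$ acting on rows $x$ of length $k$ such that $ex=x$. Hence $T$ is completely positive.

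By Arveson's theorem, $T$ extends to a ucp map on $B(\ell^2\Gamma)\otimes_{\min}\rho(N)$. The subalgebra $1\otimes\rho(N)$ lies in the multiplicative domain. So the restriction $\Psi$ of the extension to $B(\ell^2\Gamma)\otimes1$ takes values in the commutant of the right action of $N$ on $eL^2(N)$, which is $eNe$.
\end{proof}

Every $G=\mathbf F_d$, $2\leq d\leq\infty$, is a subgroup of $\Gamma$. Fix such an embedding.

\begin{cor}\label{nuclear}
For any finite set $\mathcal G\subseteq G$ and any $\eps>0$, there are $\delta>0$ and a ucp map $\psi:\Cred(G)\to\Mat_k$ with the following property. If $B$ is a unital nuclear C*-algebra and $w\in\Cred(G)\otimes B$ is a contraction with $\norm{(\tau\otimes\id)(ww^*)}<\delta$, then there is a contractive cp map $\varphi:\Mat_k\to\Cred(G)\otimes B$ such that
$$\norm{\varphi\psi(g)-w^*gw}<\eps,\quad g\in\mathcal G.$$
\end{cor}
\begin{proof}
It is enough to obtain the estimate with a fixed multiple of $\eps$, and we may assume $\eps<1$. By exactness, there are ucp maps $\psi:\Cred(G)\to\Mat_k$ and $\kappa:\Mat_k\to B(\ell^2\Gamma)$ with $\norm{\kappa\psi(g)-\lambda(g)}<\eps$ for $g\in\mathcal G$. Choose $r$ with $\mathcal G\subseteq B_r$, and let $\delta'$ be given by Proposition \ref{extension} for $r$ and $\theta=1-\eps$. Put $\delta=\eps^2\delta'$.

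First let $w$ be a contractive rectangular matrix over $\mathbb C[G]$ with $\norm{E(ww^*)}<\delta$. The projection $e=1_{(\eps^2,\infty)}(ww^*)$ is $\delta'$-thin, and $\norm{w-ew}\leq\eps$. With $\Psi$ from Proposition \ref{extension}, the map $\varphi_0=w^*\Psi(\kappa(\cdot))w$ satisfies
$$\norm{\varphi_0\psi(g)-w^*gw}\leq4\eps,\quad g\in\mathcal G.$$

The values of $\varphi_0$ are matrices over $L\Gamma$. For $0<t<1$, the multiplier $g\mapsto t^{|g|}g$ is a ucp map on $L\Gamma$ (\cite{Haagerup}). It maps $L\Gamma$ into $\Cred(\Gamma)$, by Haagerup's inequality $\norm{a}\leq(n+1)\norm{a}_2$ for $a$ supported on $S_n$. As $t\to1$, it tends to the identity pointwise in norm on $\Cred(\Gamma)$. Compose $\varphi_0$ with this multiplier, for $t$ close to $1$, and then with the conditional expectation onto $\Cred(G)$. This gives a map into matrices over $\Cred(G)$, with error at most $5\eps$.

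In the general case, we may assume that $w=\sum_h h\otimes d_h$ is a finite sum. Choose ucp maps $\sigma:B\to\Mat_l$ and $\sigma':\Mat_l\to B$ such that $\id\otimes\sigma'\sigma$ moves each $w^*gw$, $g\in\mathcal G$, by less than $\eps$. Let $\sigma=V^*\pi(\cdot)V$ be a Stinespring dilation, and put $w'=\sum_h h\otimes\pi(d_h)V$. The ranges of the operators $\pi(d_h)V$ span a finite-dimensional space, so $w'$ is a contractive rectangular matrix over $\mathbb C[G]$. Moreover,
$$w'^*gw'=(\id\otimes\sigma)(w^*gw),\qquad E(w'w'^*)\leq\pi\big((\tau\otimes\id)(ww^*)\big).$$
Apply the first case to $w'$, and compose with $\id\otimes\sigma'$.
\end{proof}

\subsection{Central sequences in $A$}

Return to the algebra $A=\Cred(G)\otimes D$ of \ref{algebras}. The map $E$ induces a conditional expectation $A_\omega\to D_\omega$, still denoted by $E$, which preserves all limit traces. Put
$$I=\{x\in A_\omega: E(x^*x)=E(xx^*)=0\}.$$
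This is a C*-subalgebra of $J_A$ on which $E$ vanishes. It is invariant under left and right multiplication by $G$ and by $D_\omega$, and hence by $A$. Note also that $F(D)\subseteq F(A)$.

\begin{lem}\label{gap}
\begin{enumerate}
\item If $x\in F(A)$, then $x-E(x)\in I$. Consequently $E$ restricts to a $*$-homomorphism from $F(A)$ onto $F(D)$.
\item If $C\subseteq F(A)$ is a separable C*-subalgebra, there is a positive contraction $k\in I\cap F(A)\cap C'$ with $kc=c$ for all $c\in C\cap I$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The group $G$ is not inner amenable (\cite{Effros}). So there are a finite set $\mathcal G\subseteq G$ and a constant $c_1$ such that
$$\norm{\xi}^2\leq c_1\sum_{g\in\mathcal G}\norm{g\xi g^{-1}-\xi}^2,\quad\xi\in\ell^2(G\setminus\{1\}).$$
This inequality persists after tensoring with any Hilbert space. Let $a\in A$ and $y=a-E(a)$, and let $\phi$ be a state of $D$. Apply the inequality to the vector defined by $y$ in $\ell^2(G)\otimes L^2(D,\phi)$. Taking the supremum over $\phi$, we get
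$$\norm{E(y^*y)}\leq c_1\sum_{g\in\mathcal G}\norm{gag^{-1}-a}^2.$$
Applied to representing sequences of $x$ and $x^*$, this gives $x-E(x)\in I$. It follows that $xx'-E(x)E(x')\in I$ for $x,x'\in F(A)$, so $E$ is multiplicative on $F(A)$. Clearly $E(F(A))=F(D)$.

(2) By (1), $F(A)\subseteq D_\omega+I$. So $I\cap\mathrm C^*(A,C)$ is an ideal of the separable C*-algebra $\mathrm C^*(A,C)$. A quasicentral approximate unit of this ideal satisfies the required relations approximately, and the $\eps$-test gives $k$.
\end{proof}

The following lemma is the excision step of Matui and Sato (\cite{MS}; see also Section 5 of \cite{KR}). It does not involve nuclearity.

\begin{lem}\label{excision}
Let $\mu$ be a pure state of $A$, let $f\in F(A)$ be a large positive contraction, and let $h\in J_A$ be a positive contraction. Then there is $r\in A_\omega$ with $fr=r$ and $r^*ar=\mu(a)h$ for all $a\in A$.
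\end{lem}
\begin{proof}
Let $\mathcal F\subseteq A$ be a finite set of contractions, and let $0<\eps<1$. By \cite{AAP}, there is a positive $z\in A$ of norm one with $\norm{zaz-\mu(a)z^2}<\eps$ for $a\in\mathcal F$. Put
$$z_0=\eps^{-1}(z-1+\eps)_+,\qquad f_0=\eps^{-1}(f-1+\eps)_+,\qquad y=z_0f_0.$$
Since $f^m\leq f_0+(1-\eps)^m$ for all $m$, the limit traces are bounded away from zero on $f_0$. By simplicity, $1=\sum_ix_i^*z_0x_i$ for finitely many $x_i\in A$, and so $f_0=\sum_ix_i^*yx_i$. Thus there is $\eta>0$ such that all limit traces are at least $3\eta$ on $y$.

Represent $y$ and $h$ by sequences of positive contractions $(y_n)$ and $(h_n)$. Put $\eps_n=1/n+\max_\phi\phi(h_n)^{1/2}$, where $\phi$ runs over the tracial states of $A$. Then $\eps_n\to0$ along $\omega$. For $\omega$-almost all $n$ and all such $\phi$,
$$d_\phi((h_n-\eps_n)_+)\leq\eps_n<\eta\leq d_\phi((y_n-\eta)_+).$$
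Strict comparison gives $r_n\in(y_n-\eta)_+^{1/2}A$ with $\norm{r_n^*r_n-h_n}\leq2\eps_n$. The element $r=(r_n)$ satisfies $r^*r=h$ and $\min(y/\eta,1)r=r$. Since $z$ and $f$ commute, this implies $\norm{fr-r}\leq\eps$ and $\norm{zr-r}\leq\eps$. Hence $\norm{r^*ar-\mu(a)h}\leq5\eps$ for $a\in\mathcal F$, and the $\eps$-test finishes the proof.
\end{proof}

\begin{prop}\label{SI-I}
Let $k\in I\cap F(A)$ be a positive contraction, and let $f\in F(A)$ be a large positive contraction. Then there is $s\in F(A)$ with $s^*s=k^2$ and $fs=s$.
\end{prop}
\begin{proof}
It is enough to find $s\in A_\omega$ with $fs=s$ and $s^*as=ak^2$ for all $a\in A$, since then $(as-sa)^*(as-sa)=0$. By the $\eps$-test, we only need $fs=s$ and $s^*as\approx ak^2$ for $a$ in a finite set $\mathcal F\ni1$ of elements $g\otimes d$. Here $\approx$ means that the error on $\mathcal F$ can be made as small as we wish.

We use the following observation twice. By taking the square root of its Choi matrix, any cp map from a matrix algebra to a C*-algebra can be written as $x\mapsto\sum_{i,j}(x\otimes1)_{ij}v_i^*v_j$, where $x\otimes1$ is a finite amplification of $x$.

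Since $D$ is nuclear, there are thus a ucp map $\sigma:D\to\Mat_l$ and $v_1,\dots,v_l\in D$ with $d\approx\sum_{i,j}\sigma(d)_{ij}v_i^*v_j$. Let $w\in\Mat_l(A_\omega)$ have first row $(v_1k^{1/2},\dots,v_lk^{1/2})$ and all other rows zero. Then
$$(g\otimes d)k\approx\sum_{i,j}\sigma(d)_{ij}(w^*gw)_{ij},$$
and $E(ww^*)=0$ because $E(k)=0$. Apply Corollary \ref{nuclear}, with $B=\Mat_l(D)$, to the terms of a representing sequence of a small multiple of $w$. The map out of $\Cred(G)$ in that corollary does not depend on the term. So we obtain a ucp map $\psi_0:\Cred(G)\to\Mat_n$ and a cp map $\varphi_0:\Mat_n\to\Mat_l(A_\omega)$ with $\varphi_0\psi_0(g)\approx w^*gw$.

The map
$$\varphi:\Mat_n\otimes\Mat_l\to A_\omega,\qquad\varphi(x\otimes y)=\sum_{i,j}y_{ij}\varphi_0(x)_{ij},$$
is cp, being a compression of $\varphi_0\otimes\id$. It satisfies $\varphi((\psi_0\otimes\sigma)(a))\approx ak$. By the observation above, there are a ucp map $\psi:A\to\Mat_p$ and $d_1,\dots,d_p\in A_\omega$ such that
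$$ak\approx\sum_{i,j}\psi(a)_{ij}d_i^*d_j.$$

Let $\mu$ be a pure state of $A$. As $A$ is unital, simple and infinite-dimensional, the GNS representation of $\mu$ is faithful and its image contains no nonzero compact operator. By the matrix form of Glimm's lemma (Section 1.7 of \cite{BO}), $\psi$ is a pointwise limit of compressions of this representation. Hence there are $c_1,\dots,c_p\in A$ with $\psi(a)_{ij}\approx\mu(c_i^*ac_j)$.

The elements $d_jk^{1/2}$ lie in the $\sigma$-ideal $J_A$. Choose a positive contraction $h\in J_A$ which acts as a unit on them, and let $r$ be given by Lemma \ref{excision}. Put $s=\sum_jc_jrd_jk^{1/2}$. Then $fs=s$, since $f$ commutes with the $c_j$, and
$$s^*as=k^{1/2}\Big(\sum_{i,j}\mu(c_i^*ac_j)d_i^*d_j\Big)k^{1/2}\approx ak^2.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $e,f\in F(A)$ be positive contractions, with $e$ small and $f$ large. By Lemma \ref{gap}(1), $e_0=E(e)$ is small and $f_0=E(f)$ is large in $F(D)$. There is $s_0\in F(D)$ with $s_0^*s_0=e_0$ and $f_0s_0=s_0$. Indeed, if $D=\mathbb C$ then $e_0=0$, and otherwise $D$ has property (SI) by \cite{MS} (see also Section 5 of \cite{KR}).

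Let $k$ be given by Lemma \ref{gap}(2) for $\mathrm C^*(e,f,e_0,f_0,s_0)$. Then $1-k$ annihilates $e-e_0$ and $f-f_0$. So $s_1=(1-k)^{1/2}s_0\in F(A)\cap J_A$ satisfies
$$s_1^*s_1=(1-k)e,\qquad fs_1=s_1.$$

Choose a positive contraction $h\in J_A$ which commutes with $A$ and $f$ and satisfies $hs_1=s_1$. Then $f'=f(1-h)$ is large, because $f'-f\in J_A$. Proposition \ref{SI-I}, applied to $(ke)^{1/2}\in I\cap F(A)$, gives $s_2\in F(A)$ with
$$s_2^*s_2=ke,\qquad f's_2=s_2.$$
Since $f'\leq f$ and $f'\leq1-h$, we have $fs_2=s_2$ and $hs_2=0$. In particular $s_1^*s_2=0$. Therefore $s=s_1+s_2$ satisfies $s^*s=e$ and $fs=s$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{structure}]
Put $J=F(A)\cap J_A$ and $Q=F(A)/J$. By Lemma \ref{gap}(1), $Q\cong F(D)/(F(D)\cap J_D)$. If $D=\mathbb C$, then $Q=\mathbb C$. Otherwise the tracial weak closure of $D$ is the hyperfinite II$_1$ factor $\mathcal R$, and $Q\cong\mathcal R^\omega\cap\mathcal R'$ by Theorem 3.3 of \cite{KR}. In both cases $Q$ is a finite factor, so it is simple and has a unique trace.

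Let $e\in J$ be a positive contraction, and let $f\in F(A)\setminus J$ be positive. For small $t>0$, the element $f_1=\min(f/t,1)$ is large. Use property (SI) repeatedly, each time cutting down $f_1$ as in the preceding proof. This gives $s_1,s_2,\ldots\in F(A)$ with $s_i^*s_j=\delta_{ij}e$ and $f_1s_i=s_i$. Hence, in the Cuntz semigroup of $F(A)$,
\begin{equation}\label{infinitesimal}
n[e]\leq[f],\quad n\geq1.
\end{equation}
Taking $f=1$ shows that every tracial state vanishes on $J$, so there is only one. By \eqref{infinitesimal}, an ideal which is not contained in $J$ contains $J$, and it is then all of $F(A)$ because $Q$ is simple.

Let $a,b\in\Mat_n(F(A))$ be positive with $d_\tau(a)<d_\tau(b)$, and denote their images in $\Mat_n(Q)$ by $\bar a,\bar b$. The hereditary subalgebra generated by $\bar b$ contains orthogonal projections $p_1$ and $p_2\neq0$ with $p_1$ equivalent to the support of $\bar a$. Lift them to orthogonal positive elements $b_1,b_2$ of the hereditary subalgebra generated by $b$. There is $x$ with $a-x^*b_1x\in\Mat_n(J)$, so $[a]\leq[b_1]+n[e]$ for some positive contraction $e\in J$. Some diagonal entry of $b_2$ lies outside $J$. By \eqref{infinitesimal}, $[a]\leq[b_1]+[b_2]\leq[b]$.
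\end{proof}

\appendix

\section{Two obstructions to property (SI)}

The first obstruction explains why the tracial factors in Theorem \ref{main} have to be non-injective.

\begin{prop}
Let $A$ be a unital simple separable C*-algebra with a unique tracial state $\tau$, and suppose that $M=\pi_\tau(A)''$ is injective. If $A$ has property (SI), then $A$ is nuclear.
\end{prop}
\begin{proof}
By Connes' theorem, $M$ is hyperfinite. By the Choi--Effros theorem, the inclusion of any matrix subalgebra of $M$ into $M^\omega=A_\omega/J_A$ lifts to a contractive cp map into $\ell^\infty(A)$. Composing conditional expectations onto matrix subalgebras with suitable coordinates of these lifts, we get nuclear contractive cp maps $\phi_n:A\to A$ with $\norm{\phi_n(a)-a}_2\to0$ for all $a\in A$.

Let $\phi:A\to A_\omega$ be the induced map. Choose a positive contraction $e\in J_A$ which commutes with $A$ and $\phi(A)$ and satisfies $(1-e)(\phi(a)-a)=0$ for all $a$. Property (SI) gives $s\in F(A)$ with $s^*s=e$ and $(1-e)s=s$. Then
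$$a=(1-e)^{1/2}\phi(a)(1-e)^{1/2}+s^*\phi(a)s,\quad a\in A.$$
So the identity map of $A$ is a pointwise limit of nuclear cp maps.
\end{proof}

In particular, $B\otimes\mathcal Z$ fails property (SI) if $B$ is a non-nuclear simple tracially AF algebra with a unique trace, such as those of \cite{Dadarlat} and \cite{NW}.

The second obstruction is a spectral gap for a state which is not a trace. Niu and Wang used such a gap in \cite{NW} to control central sequences and rule out $\mathcal Z$-absorption. The proof below applies their technique after tensoring with $\mathcal Z$.

\begin{prop}
Let $G=(\mathbb Z\times\mathbf F_2)*\mathbb Z$. The C*-algebra $A=\Cred(G)\otimes\mathcal Z$, which is simple with a unique trace by \cite{PS}, does not have property (SI).
\end{prop}
\begin{proof}
Let $H=\mathbb Z\times\mathbf F_2$, and let $Z=\langle z\rangle$ be its center. Since $Z$ is amenable, its indicator function defines a state $\mu$ of $\Cred(G)$, with GNS space $\ell^2(G/Z)$.

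The subgroup $\mathbf F_2\subseteq H$ acts on $G/Z$ by conjugation. The stabilizer of a coset $gZ\neq Z$ is cyclic if $g\in H$. It is trivial if $g\notin H$, because then $g^{-1}Hg\cap H=\{1\}$. So the representation of $\mathbf F_2$ on $\ell^2(G/Z)\ominus\mathbb C\delta_Z$ is weakly contained in the regular representation, and it has no almost invariant vectors. Let $E_\mu:A_\omega\to\mathcal Z_\omega$ be induced by $\mu\otimes\id$. The argument of Lemma \ref{gap}(1) gives $E_\mu(x^*x)=E_\mu(x)^*E_\mu(x)$ for $x\in F(A)$. Thus $E_\mu$ is a $*$-homomorphism on $F(A)$.

The positive contractions $y_n=|\frac1n\sum_{i=1}^nz^i|^2$ satisfy $\mu(y_n)=1$ and $\tau(y_n)=1/n$. They define $y\in J_A$ with $E_\mu(y)=1$. Choose a positive contraction $e\in J_A\cap F(A)$ with $ey=y$. Then $e\geq y$, so $E_\mu(e)=1$. Property (SI) would give $s\in F(A)$ with $s^*s=e$ and $(1-e)s=s$. The first relation makes $E_\mu(s)$ an isometry and the second makes it zero, a contradiction.
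\end{proof}

\end{document}
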